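\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref,url}
\usepackage{enumerate}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\F{\mathbb{F}}
\def\la{\lambda}
\def\ep{\varepsilon}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\den}{den}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[ ]{Prescribing the coefficients of a ``strange'' function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fishburn numbers $\xi(n)$ are the coefficients of $F(1-q)$, where $F$ is the Kontsevich--Zagier series. Work of Andrews--Sellers, Garvan, Straub and Ahlgren--Kim shows that certain patterns of residues never occur in this sequence. For every prime power modulus we determine exactly which finite blocks of residues do occur, and we show that each occurs infinitely often. In particular, the analogue of Newman's conjecture holds for $\xi(n)$ modulo every prime power, and modulo a power of $2$ or $3$ every finite block occurs. The theorem extends to all elements of the Habiro ring which satisfy a strange identity of Zagier's shape. The same method shows that every finite block occurs among the coefficients of the Iwasawa series of a Kubota--Leopoldt $p$-adic $L$-function modulo $p^r$.
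\end{abstract}

\maketitle

\section{Introduction}

Write $(q)_n:=(1-q)(1-q^2)\cdots(1-q^n)$. The Kontsevich--Zagier series
\[F(q):=\sum_{n=0}^\infty (q)_n\]
terminates at each root of unity. Zagier \cite{Zagier} proved the ``strange identity''
\begin{equation}\label{strange}
F(q)\ \text{``$=$''}\ -\frac12\sum_{m\geq1}m\left(\frac{12}{m}\right)q^{\frac{m^2-1}{24}},
\end{equation}
in which the right side is evaluated by radial limits. For any $f$ with a formal expansion at $q=1$ we define $\xi_f(n)$ by
\[f(1-q)=\sum_{n=0}^\infty\xi_f(n)q^n.\]
The numbers $\xi(n):=\xi_F(n)=1,1,2,5,15,53,217,\dots$ are the Fishburn numbers.

Andrews and Sellers \cite{AS} discovered congruences such as $\xi(5n+3)\equiv\xi(5n+4)\equiv0\pmod 5$. Garvan \cite{Garvan} proved further congruences and linear relations, and Straub \cite{Straub} treated prime powers. Ahlgren and Kim \cite{AK} proved a general divisibility theorem for the dissections of the partial sums of $F$. It expresses the fact that only pentagonal exponents appear in \eqref{strange}, and they used it to derive congruences modulo prime powers. Other series are treated in \cite{GKR} and \cite{AKL}.

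All of these results exclude patterns of residues, and it is natural to ask which patterns remain. Straub conjectured that the known congruences in arithmetic progressions are the only ones, and Garvan conjectured that his relations are complete. The difficulty of such converse statements is discussed in \cite{GKR}. For the partition function one asks for more: Newman \cite{Newman} conjectured that it takes every value modulo $M$ infinitely often. This is known for powers of primes $p\geq5$ by work of Ahlgren and Boylan \cite{AB}, and the recent preprint \cite{Newman6} treats all $M$ coprime to $6$.

We will determine every finite pattern which the Fishburn numbers exhibit modulo a prime power. Call a polynomial \emph{pentagonal} if it is an integral linear combination of the terms $mq^{(m^2-1)/24}$ with $(m,6)=1$.

\begin{theorem}\label{main}
Suppose that $M$ is a prime power and that $H$ and $N$ are positive integers.
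\begin{enumerate}
\item For every pentagonal polynomial $G$ there are infinitely many $n\equiv0\pmod N$ such that
\[\xi(n+h)\equiv\xi_G(h)\pmod M\qquad\text{for}\quad 0\leq h<H.\]
\item There is a pentagonal polynomial $G$ with $\xi(h)\equiv\xi_G(h)\pmod M$ for $0\leq h<H$.
\end{enumerate}
\end{theorem}

So a block of residues occurs in the sequence $\xi$, starting at an index in a given arithmetic progression, if and only if it does so in one of the sequences $\xi_G$. In that case it occurs infinitely often. Part (2) is essentially a restatement of the known obstructions. Part (1) says that there are no others.

\begin{corollary}\label{newman}
Suppose that $M$ is a prime power.
\begin{enumerate}
\item Every residue class modulo $M$ contains $\xi(n)$ for infinitely many $n$.
\item There are arbitrarily long runs of consecutive Fishburn numbers divisible by $M$.
\item If $M$ is a power of $2$ or of $3$, then every finite block of residues modulo $M$ occurs infinitely often in the sequence $\xi(n)$.
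\end{enumerate}
\end{corollary}

Modulo $5$, the sequence is a concatenation of blocks of the form $(a,b,2b,0,0)$, and the theorem shows that every finite concatenation of such blocks appears.

Theorem~\ref{main} is a special case of a result on the Habiro ring, whose elements are the sums $f=\sum f_n(q)(q)_n$ with $f_n\in\Z[q,q^{-1}]$. Let $\chi:\Z\to\Z$ be even and periodic. Let $Q(m)=(m^2-a)/b$, with $a,b\in\Q$ and $b\neq0$, be integral on the support of $\chi$. For a function $\psi$ of period $P$ we have
\begin{equation}\label{Lvalue}
L(-1,\psi)=-\frac P2\sum_{m=0}^{P-1}\psi(m)B_2\left(\frac mP\right),\qquad B_2(x)=x^2-x+\tfrac16.
\end{equation}
We say that $f$ \emph{satisfies a strange identity of type $(\chi,Q)$} if, for every root of unity $\zeta$, the function $\psi(m)=\chi(m)\zeta^{Q(m)}$ has mean value zero and $f(\zeta)=-\frac12L(-1,\psi)$. This is what \eqref{strange} asserts about the values of $F$. Other examples are the series $F(q^\rho)$ for integers $\rho\neq0$, and the Kashaev invariants of all positive torus knots \cite[Corollary 2.2]{CG}.

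\begin{theorem}\label{general}
Suppose that $f$ satisfies a strange identity of type $(\chi,Q)$. Then Theorem~\ref{main} holds for $\xi_f$, with the integral linear combinations of the terms $m\chi(m)q^{Q(m)}$ in place of the pentagonal polynomials.
\end{theorem}

The method also applies to $p$-adic $L$-functions. Let $p$ be odd, and let $\chi$ be an even nontrivial Dirichlet character of conductor $d$ or $dp$, where $p\nmid d$. Put $\mathcal O=\Z_p[\chi]$ and $\kappa=1+dp$. The Iwasawa series $f_\chi\in\mathcal O[[X]]$ is determined by $L_p(s,\chi)=f_\chi(\kappa^s-1)$.

\begin{theorem}\label{iwasawa}
For every $r\geq1$, every finite block of elements of $\mathcal O/p^r\mathcal O$ occurs infinitely often in the sequence of coefficients of $f_\chi$.
\end{theorem}

Ferrero and Washington \cite{FW} proved that $f_\chi$ is nonzero modulo the maximal ideal, and Sinnott \cite{Sinnott} proved that the reduction is not a rational function. Angl\`es \cite{Angles} strengthened this and asked whether the reduction is algebraic. Sun \cite{Sun} deduced its transcendence from the conjectured normality of algebraic irrationals. An algebraic series over a finite field has only $O(H)$ different blocks of length $H$ (see \cite{AlSh}), so transcendence is among the consequences of Theorem~\ref{iwasawa}.

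\begin{remark}
The difficulty is visible in an example. If $p\geq5$ and $-23$ is a nonzero square modulo $p$, then $\xi(p^k-1)\bmod p$ is governed by the first $k$ digits of $\sqrt{-23}\in\Z_p$, about which very little is known. We use no information about such digits. Instead we construct a family of indices on which their contribution is constant, while certain high order Taylor terms of the square root can be switched on and off independently. These indices are very sparse. We obtain no information on the frequency of a block, or on moduli with more than one prime factor.

The use of $p$-adic measures for Fishburn numbers is due to Guerzhoy, Kent and Rolen \cite{GKR}, and equidistribution of digits is the basis of \cite{FW}. We use van der Waerden's theorem in the dynamical form of Furstenberg and Weiss \cite{FuWe}. Its role here was suggested by an argument of Chandra, Furst and Lipton \cite{CFL} in communication complexity.
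\end{remark}

Theorems~\ref{main} and \ref{general} are proved in the next section. In Section~3 we deduce Corollary~\ref{newman} and describe the values of $\xi(n)$ on arithmetic progressions; the conjectures of Straub and Garvan are special cases. The last section contains the proof of Theorem~\ref{iwasawa}.

\section{Proofs}

Fix a prime $p$ and $M=p^r$ with $r\geq 1$, and let $v$ be the $p$-adic valuation. Put $\T=\R/\Z$, and let $\{\theta\}\in[0,1)$ be the representative of $\theta\in\T$. We write $\fr\beta$ for the image of $\beta\in\Q_p$ under the homomorphism
\[\Q_p\to\Q_p/\Z_p=\Z[1/p]/\Z\subset\T.\]
The notation $\theta\sim_K\theta'$ means that $\theta$ and $\theta'$ lie in the same arc $[\frac jK,\frac{j+1}K)$. A \emph{step function of level $K$} is a function on $\T$ which is constant on each of these arcs. Its \emph{jumps} are the differences between its values on adjacent arcs.

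We need three lemmas. The first says that the digits of arbitrary $p$-adic numbers recur closely enough that a step function sees no change at all.

\begin{lemma}\label{recur}
For $i$ in a finite set $I$, let $\beta_i\in\Q_p$, let $\la_i$ be a positive integer, and put $y_i(x)=\fr{\beta_ip^{-\la_ix}}$. Given $J,K\geq1$, there is an integer $d\geq1$ for which arbitrarily large integers $x$ have the following property. If $i_1,\dots,i_l$ is a list of at most $J$ elements of $I$, with repetition allowed, in which distinct elements have distinct values of $\la$, then
\[y_{i_1}(x+j_1d)+\dots+y_{i_l}(x+j_ld)\sim_K y_{i_1}(x)+\dots+y_{i_l}(x)\]
for all integers $j_1,\dots,j_l\in[-J,J]$.
\end{lemma}

\begin{proof}
Define $S:\T^I\to\T^I$ by $(Sw)_i=p^{\la_i}w_i$, so that $Sy(x)=y(x-1)$. The limit points of $y(x)$ as $x\to+\infty$ form a compact set which $S$ maps into itself. Let $Z$ be a minimal nonempty closed subset of it with $SZ\subseteq Z$. Every orbit in $Z$ visits every nonempty open subset $V$ of $Z$ with bounded gaps. By van der Waerden's theorem,
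\begin{equation}\label{vdw}
\text{for each $n$ there are $w\in Z$ and $d\geq1$ with $w,S^dw,\dots,S^{nd}w\in V$.}
\end{equation}

Call $i$ \emph{rational} if $w_i$ has finite order for some $w\in Z$. Since the orbit of $w$ is dense, the $i$th coordinate then lies in a fixed finite group on all of $Z$. After replacing $K$ by a multiple, we may assume that it lies in $\frac1K\Z/\Z$. Call a list rational if all of its elements are rational.

Suppose that a list is not rational, and that $i$ occurs in it $n_i$ times. We claim that the closed set of $w\in Z$ with $K\sum n_iw_i=0$ has empty interior in $Z$. Otherwise \eqref{vdw} gives $w$ and $d$ with $K\sum_i n_ip^{\la_idj}w_i=0$ for $0\leq j\leq J$. The $\la_i$ which occur are distinct, so a Vandermonde determinant shows that each $w_i$ in the list has finite order. This is a contradiction.

We may therefore choose $w^*\in Z$ at which no list which is not rational has its sum in $\frac1K\Z$. Choose $\delta>0$ such that $2J\delta$ is less than $1/K$ and less than the distance from each of these sums to $\frac1K\Z$. By \eqref{vdw} there is a $d$ for which the open set
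\[W=\{w\in Z:\ \|S^{jd}w-w^*\|_\infty<\delta\ \text{ for }0\leq j\leq2J\}\]
is nonempty. Fix $w\in W$ and a large integer $n_0$. There are arbitrarily large $X$ such that $y(X)=w+\rho$, where $\rho\in\R^I$ and $|\rho_i|p^{\la_i(n_0+2Jd)}<\delta$ for all $i$. Take $0\leq n\leq n_0$ with $S^nw\in W$, and put $x=X-n-Jd$. For $|j|\leq J$ we have
\begin{equation}\label{shadow}
y_i(x+jd)=(S^{n+(J-j)d}w)_i+\rho_ip^{\la_i(n+(J-j)d)}.
\end{equation}
This is within $2\delta$ of $w_i^*$, which proves the assertion for lists which are not rational.

If $i$ is rational, then the first term on the right of \eqref{shadow} equals $w^*_i$. The sum attached to a rational list is therefore a fixed element of $\frac1K\Z$ plus the real number
\begin{equation}\label{error}
\sum_{h=1}^l\rho_{i_h}p^{\la_{i_h}(n+(J-j_h)d)},
\end{equation}
whose absolute value is less than $1/K$. It remains to make the sign of \eqref{error} independent of the $j_h$.

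Put $C=Jp^{2Jd\max\la_i}$. If $\la_i\neq\la_{i'}$ and $\rho_i\rho_{i'}\neq0$, then the ratio of $|\rho_i|p^{\la_in}$ to $|\rho_{i'}|p^{\la_{i'}n}$ lies in $[1/C,C]$ for at most $2\log_pC+1$ values of $n$. This bound does not depend on $X$ or $n_0$, while the number of $n\leq n_0$ with $S^nw\in W$ tends to infinity with $n_0$. If $n_0$ was chosen large enough, we can thus choose $n$ to avoid all of these values. Then either every term of \eqref{error} is zero, or \eqref{error} has the sign of that $\rho_i$ in the list for which $|\rho_i|p^{\la_in}$ is largest.
\end{proof}

The second lemma constructs the switches. Let $\ell_1,\dots,\ell_m$ be distinct primes and let $\nu>m+\max\ell_j$. For $s=(s_0,\dots,s_m)$ and $1\leq j\leq m$, define a monomial of degree $\nu$ by
\[\Pi_j(s):=s_0^{\nu-m-\ell_j}s_j^{\ell_j}\,s_1s_2\cdots s_m.\]

\begin{lemma}\label{switch}
For $i$ in a finite set $I$, let $\varphi_i(X)=\sum_n\varphi_{i,n}X^n\in\Q_p[[X]]$ have positive radius of convergence. Let $h_1,\dots,h_m\in\Z$, and let $B,E,K,T$ be positive integers with $p\nmid T$. Then there are $\eta_j\in\Q$ with $v(\eta_j)=h_j$, points $\theta_{i,s}\in\T$, and for each $\ep\in\{0,1\}^m$ integers $k,k_0,\dots,k_m$, such that
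\begin{enumerate}
\item $B<k_j<k-B$ for all $j$, and $p^k\bmod T$ does not depend on $\ep$;
\item for all $i\in I$, all $s\in\{0,\dots,E\}^{m+1}$ and all $\ep$ we have
\[\Big\langle p^{-k}\varphi_i\Big(\sum_{j=0}^ms_jp^{k_j}\Big)\Big\rangle\sim_K\theta_{i,s}+\sum_{j=1}^m\ep_j\fr{\eta_j\varphi_{i,\nu}\Pi_j(s)}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=\ell_1\cdots\ell_m$, choose an integer $w_0>(\nu+m+1)\ell$, and set
\[w_j=w_0+\frac\ell{\ell_j}\quad(1\leq j\leq m),\qquad w=\nu w_0+\ell+\sum_{j=1}^m\frac\ell{\ell_j}.\]
For an exponent vector $\mu=(\mu_0,\dots,\mu_m)$ of degree $|\mu|$ define
\[\la(\mu):=w-\sum_{j=0}^m\mu_jw_j=(\nu-|\mu|)w_0+\ell\Big(1-\sum_{j=1}^m\frac{\mu_j-1}{\ell_j}\Big).\]
The last term lies between $-|\mu|\ell$ and $(m+1)\ell$. Hence $\la(\mu)<0$ when $|\mu|>\nu$, and $\la(\mu)$ determines $|\mu|$ when $\la(\mu)\geq0$. If $\la(\mu)=0$, then $|\mu|=\nu$ and $\sum_{j\geq1}(\mu_j-1)/\ell_j=1$. This forces each $(\mu_j-1)/\ell_j$ to be an integer, which must be nonnegative. So $\la(\mu)=0$ exactly when $s^\mu$ is one of the monomials $\Pi_j(s)$.

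For integers $b_0,\dots,b_m,D,d,x$ to be chosen in this order, put $b_j'=b_j+(1-\ep_j)Dd$ and
\[k_0=w_0x,\qquad k_j=w_jx+b'_j\quad(1\leq j\leq m),\qquad k=wx+b_0+\sum_{j=1}^mb_j'.\]
For large $x$, the number $p^{-k}\varphi_i(\sum s_jp^{k_j})$ is the sum over $\mu$ of the terms
\begin{equation}\label{term}
\varphi_{i,|\mu|}\binom{|\mu|}{\mu}s^\mu\,p^{-\la(\mu)x-b_0+\sum_{j\geq1}(\mu_j-1)b_j'}.
\end{equation}
We treat these according to the sign of $\la(\mu)$.

The term with $s^\mu=\Pi_j(s)$ is $\eta_j\varphi_{i,\nu}\Pi_j(s)p^{(1-\ep_j)\ell_jDd}$, where $\eta_j=\binom\nu\mu p^{\ell_jb_j-b_0}$. By the Chinese remainder theorem we can choose $b_0,\dots,b_m$ so that $v(\eta_j)=h_j$ for all $j$. Choose $D$ so large that these terms lie in $\Z_p$ when $\ep_j=0$ and $d\geq1$. We also require that $p^D\equiv1\pmod T$, and that $D$ is divisible by each of the finitely many positive values of $\la(\mu)$. Let $K'$ be a multiple of $K$ and of the orders of all of the points $\fr{\eta_j\varphi_{i,\nu}\Pi_j(s)}$.

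When $\la=\la(\mu)>0$, put $\beta_{i,\la}=p^{-C}\varphi_{i,|\mu|}$, where $C$ is a large constant. This is well defined because $\la$ determines $|\mu|$. Then \eqref{term} is a nonnegative integer, independent of $d$, $x$ and $\ep$, times
\[\beta_{i,\la}\,p^{-\la(x+j'd)},\qquad\text{where}\quad j'=-\frac D\la\sum_{j\geq1}(\mu_j-1)(1-\ep_j).\]
The integers $j'$ are bounded independently of $d$ and $x$. Apply Lemma~\ref{recur} to the set of pairs $(i,\la)$, with level $K'$ and a sufficiently large $J$. We obtain $d$ and arbitrarily large $x$ such that, for each $i$ and $s$, the image in $\T$ of the sum of these terms stays in one arc of level $K'$ as $\ep$ varies. Let $\theta_{i,s}$ be a point of this arc.

When $\la(\mu)<0$ we have $-\la(\mu)\geq\max(1,|\mu|-w)$. The valuation of \eqref{term} is at least $-\la(\mu)x-O(|\mu|+1)$, with an implied constant independent of $x$. So for large $x$ all of these terms lie in $\Z_p$. Since translation by $\frac1{K'}\Z$ preserves the relation $\sim_{K'}$, this proves (2). Finally, (1) holds for large $x$ because $0<w_j<w$.
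\end{proof}

The third lemma will show that the switches produce every residue. Write $\den(\beta)$ for the denominator of $\beta\in\Q$, and put $\den(\beta)=\infty$ for $\beta\in\Q_p\setminus\Q$. Call a finite family $(\beta_i)$ in $\Q_p^\times$ \emph{$K$-separated} if it can be ordered so that
\begin{equation}\label{sep}
\sum_{i'<i}\frac1{\den(K\beta_{i'}/\beta_i)}<1\qquad\text{for every $i$.}
\end{equation}

\begin{lemma}\label{onto}
Suppose that $(\beta_i)_{i\in I}$ is $K$-separated, and that $W$ is a finite $\F_p$-vector space. Let $g_i:\T\to W$ be step functions of level $K$ whose jumps together span $W$, and put $\Gamma(\theta)=\sum_i g_i(\theta_i)$ for $\theta\in\T^I$. Let $\mathcal S$ be a finite set of at least $|W|$ positive integers. If $e$ is sufficiently large, and $L$ is sufficiently large in terms of $e$, then for all $\theta_\sigma\in\T^I$ and $c_\sigma\in\F_p^\times$ the map
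\[p^{-L}\Z_p\to W,\qquad\gamma\mapsto\sum_{\sigma\in\mathcal S}c_\sigma\,\Gamma\big(\theta_\sigma+(\fr{\gamma\sigma^e\beta_i})_i\big)\]
is surjective.
\end{lemma}

\begin{proof}
Let $\mathcal H\subseteq\T^I$ be the closure of the divisible group $\{(\fr{\gamma\beta_i})_i:\gamma\in\Q_p\}$. It is a torus with character group $\mathcal L=\sum\Z\beta_i$, and $\beta_i$ corresponds to the $i$th coordinate.

Fix $\theta\in\T^I$ and a nonzero linear form $\psi$ on $W$. Let $i$ be the last index for which $\psi\circ g_i$ is not constant, and let $\rho$ be a point where this function has a nonzero jump. The set $\{\tau\in\mathcal H:\theta_i+\tau_i=\rho\}$ is a coset of a subgroup with character group $\mathcal L/\Z\beta_i$. In this quotient $K\beta_{i'}$ has order $\den(K\beta_{i'}/\beta_i)$. So the points of the coset with $K(\theta_{i'}+\tau_{i'})=0$ have relative Haar measure at most $1/\den(K\beta_{i'}/\beta_i)$. By \eqref{sep}, some point $\tau$ of the coset has $K(\theta_{i'}+\tau_{i'})\neq0$ for all $i'<i$. Moving $\tau$ slightly in $\mathcal H$ to either side of the coset, we find two points of $\theta+\mathcal H$ which have no coordinate in $\frac1K\Z$, and at which $\psi\circ\Gamma$ takes different values.

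For $\delta>0$, let $Y(\theta)$ be the set of values which $\Gamma$ takes identically on some ball of radius $\delta$ with center in $\theta+\mathcal H$. By the last paragraph and the compactness of $\T^I$, there is a $\delta$ such that no $Y(\theta)$ is contained in an affine hyperplane. Adding such a set to a nonempty proper subset of $W$ gives a strictly larger set. Hence $\sum_\sigma c_\sigma Y(\theta_\sigma)=W$.

It now suffices to show that the group $\{(\fr{\gamma\sigma^e\beta_i})_{\sigma,i}:\gamma\in p^{-L}\Z_p\}$ is $\delta$-dense in $\mathcal H^{\mathcal S}$. By Weyl's criterion, this holds as soon as each member of a certain finite set of nontrivial characters of $\mathcal H^{\mathcal S}$ is nontrivial on the group. For the character $(\la_\sigma)\in\mathcal L^{\mathcal S}$ this means that $v(\sum\sigma^e\la_\sigma)<L$. The sum is a nonzero element of the lattice $\mathcal L$ for large $e$, since the largest $\sigma$ with $\la_\sigma\neq0$ dominates. The inequality then holds for large $L$.
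\end{proof}

We now describe the series to which the method applies. Let $\Lambda$ be a free $\Z_p$-module of finite rank, and let $f(q)=\sum\xi_f(n)(1-q)^n$ have coefficients in $\Lambda$. If $t$ is a power of $p$, then Weierstrass division gives unique $A_t(y)\in\Lambda$ with
\begin{equation}\label{dissect}
f(q)\equiv\sum_{y\bmod t}A_t(y)q^y\pmod{1-q^t}.
\end{equation}
For $f=F$ these are the stable values at $q=1$ of the dissection polynomials of \cite{AK}.

Suppose that we are given an integer $T\geq1$ prime to $p$, an integer $c\geq0$, and a series $\Phi\in\Q_p[[X]]$ with positive radius of convergence and no zero coefficient. Suppose also that for each integer $z\geq0$ we are given $\pi_z\in\Z_p$, $D_z\in\Q_p^\times$, and a finite set of series
\[\varphi_i(X)=\alpha_i\Phi(X/D_z)\qquad(i\in I_z),\]
where $\alpha_i\in\Q_p^\times$, $v(\varphi_i'(0))=-c$, and the sets $I_z$ are disjoint. We call $f$ \emph{admissible modulo $M$} with these data if the following conditions hold.
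\begin{enumerate}[(A)]
\item For each $z$, if $s\in\Z$ and both $k$ and $v(s)$ are sufficiently large, then
\[A_{p^k}(-1-z-s)\equiv\pi_z\sum_{i\in I_z}g_i\big(\fr{p^{-k}\varphi_i(s)}\big)\pmod M.\]
Here the $g_i:\T\to\Lambda$ are step functions of level $Tp^c$ which depend only on $i$ and $p^k\bmod T$.
\item For each $z$, either the jumps of the $g_i$ with $i\in I_z$ span $\Lambda/p\Lambda$, or $I_z$ is empty and $\pi_z=0$.
\item For all $R\geq1$ and $j\geq0$ there is an integer $e'\geq0$ such that the family $\alpha_iD_z^{e'}$ (where $z<R$ and $i\in I_z$) is $Tp^j$-separated.
\end{enumerate}

\begin{proposition}\label{key}
Suppose that $f$ is admissible modulo $M$, and that $G=\sum_{z\geq0}G_zq^{-1-z}$ is a finite sum with $G_z\in\pi_z\Lambda$. Then for all $H,N\geq1$ there are infinitely many $n\equiv0\pmod N$ with $\xi_f(n+h)\equiv\xi_G(h)\pmod M$ for $0\leq h<H$.
\end{proposition}

\begin{proof}
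We have
\[\xi_G(h)=\sum_z\binom{h+z}zG_z=\sum_z(-1)^z\binom{-1-h}zG_z.\]
Choose a power $p^J\geq H$ which exceeds every $z$ with $G_z\neq0$, and which is a period modulo $M$ of the corresponding functions $\binom{\cdot}z$. Put $R=Np^J$. From now on $0\leq z<R$. It suffices to find arbitrarily large $n_1$ divisible by $p^J$ such that
\begin{equation}\label{goal}
\xi_f(n_1-1-\rho)\equiv\sum_z(-1)^z\binom\rho zG_z\pmod M\qquad\text{for}\quad 0\leq\rho<R.
\end{equation}
Indeed, if $R_0\in[1,R]$ is congruent to $n_1$ modulo $R$, then $p^J\mid R_0$. Taking $\rho=R_0-1-h$ shows that $n=n_1-R_0$ has the required properties.

\smallskip
\emph{Step 1: a formula for the coefficients.}
Suppose that $P(X)=\sum P_yX^y$ has degree less than $t$ and that $(1-X)^{n+1}P(X)\equiv1-X^t\pmod M$. Then $P_y\equiv\binom{n+y}y$ for $y<t$, and \eqref{dissect} gives
\begin{equation}\label{coeff}
\xi_f(n)\equiv\sum_{y=0}^{t-1}P_y\,A_t(-1-y)\pmod M.
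\end{equation}
For a large enough $c'$ there is a polynomial $U(X)=\sum U_lX^l$ of degree $p^{c'}-M$ with $U_0=1$ and $(1-X)^MU(X)\equiv1-X^{p^{c'}}\pmod M$. Put $E=(p^{E_0}-1)M$, where $p^{E_0-1}\geq|\Lambda/p\Lambda|^R$. We will take $t=p^k$ and
\[n_1=Mp^{k-c'}-Ep^{k_0}-M(p^{k_1}+\dots+p^{k_m}),\]
where $B<k_j<k-B$, and $B$ is large in terms of all of the other parameters. Then $n_1$ is large and divisible by $p^J$. Since $(1-X)^{Mp^j}\equiv(1-X^{p^j})^M\pmod M$, we may apply \eqref{coeff} to $n=n_1-1-\rho$ with
\[P(X)=(1-X)^\rho\,(1-X^{p^{k_0}})^E\prod_{j=1}^m(1-X^{p^{k_j}})^M\cdot U(X^{p^{k-c'}}).\]

If $k$ and $v(y)$ are large, then $\varphi_i(y+lp^{k-c'})\equiv\varphi_i(y)+lp^{k-c'}\varphi_i'(0)\pmod{p^k}$. So when we insert (A), the effect of the factor $U$ is to replace $g_i$ by
\[\tilde g_i(\theta)=\sum_lU_l\,g_i\big(\theta+\fr{lp^{-c'}\varphi_i'(0)}\big),\]
which is a step function of level $K:=Tp^{c+c'}$. For $0<l<p^{c'}$ the shift does not lie in $\frac1{Tp^c}\Z$. Thus each jump of $g_i$ is also a jump of $\tilde g_i$, and (B) holds for the $\tilde g_i$. We obtain
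\[\xi_f(n_1-1-\rho)\equiv\sum_z(-1)^z\binom\rho z\pi_zV_z\pmod M,\]
where
\begin{equation}\label{Vz}
V_z=\sum_s C(s)\sum_{i\in I_z}\tilde g_i\Big(\Big\langle p^{-k}\varphi_i\Big(\sum_{j=0}^ms_jp^{k_j}\Big)\Big\rangle\Big)
\end{equation}
and
\[C(s)=(-1)^{s_0+\dots+s_m}\binom E{s_0}\prod_{j=1}^m\binom M{s_j}.\]
To prove \eqref{goal}, we will show that the $V_z$ with $I_z\neq\emptyset$ can be given arbitrary values modulo $M$.

\smallskip
\emph{Step 2: the choice of switches.}
A \emph{stage} is a pair $(a,u)$, where $0\leq u<r$ and $a=v(D_z)$ for some $z$ with $I_z\neq\emptyset$. We say that these $z$, and the elements of their sets $I_z$, \emph{belong to $a$}. At stage $(a,u)$ we will correct these $V_z$ modulo $p^{u+1}$. The stages are ordered by increasing $a+u$, and ties are broken by increasing $a$.

Let $\mathcal S_u$ be the set of positive $\sigma$ prime to $p$ for which $s_0=p^{r-u}\sigma$ satisfies $v\big(\binom E{s_0}\big)=u$. We have $\binom E{s_0}=\frac E{s_0}\binom{E-1}{s_0-1}$. The first $r+E_0$ digits of $E-1$ are all $p-1$, apart from the coefficient of $p^r$. So Lucas' theorem shows that $1+p^{u+1}l\in\mathcal S_u$ for $0\leq l<p^{E_0-1}$. Hence $|\mathcal S_u|\geq|\Lambda/p\Lambda|^R$.

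Take $e'$ from (C) for the level $K$, and let $\beta_i$ be the unit part of $\alpha_iD_z^{e'}$. Since $v(\varphi_i'(0))=-c$, the difference $v(\alpha_i)-v(D_z)$ is constant. Therefore the $\beta_i$ with $i$ belonging to $a$ are $K$-separated. For each stage we apply Lemma~\ref{onto} to these $\beta_i$, to the set $\mathcal S_u$, and to the functions $\tilde g_i\bmod p$. Here $W$ is a sum of copies of $\Lambda/p\Lambda$, one for each $z$ belonging to $a$, and $\tilde g_i$ maps to the copy with $i\in I_z$. Fix $e$ and $L\geq1$ which serve for all stages and for all values of $p^k\bmod T$.

Next choose $m$, distinct primes $\ell_1,\dots,\ell_m$, and finally a very large $\nu$, such that
\[m\equiv-1-e-e',\qquad\ell_j\equiv1,\qquad\nu\equiv-e'\pmod{(p-1)p^L}.\]
We take $m$ large enough that $\{1,\dots,m\}$ can be divided among the stages with at least $p^L$ indices for each. The exponent $\nu_j:=\nu-m-\ell_j$ of $s_0$ in $\Pi_j$ is congruent to $e$ modulo $(p-1)p^L$.

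Suppose that $j$ is assigned to $(a,u)$, that $i$ belongs to $a$, and that
\begin{equation}\label{top}
s=(p^{r-u}\sigma,M,\dots,M),\qquad p\nmid\sigma.
\end{equation}
The valuation of $\varphi_{i,\nu}\Pi_j(s)$ then depends only on $j$. Choose $h_j$ so that its sum with this valuation is $-L$, and apply Lemma~\ref{switch}. Since $\varphi_{i,\nu}$ is a fixed nonzero multiple of $\alpha_iD_z^{-\nu}$, our congruences give
\begin{equation}\label{topshift}
\fr{\eta_j\varphi_{i,\nu}\Pi_j(s)}=\fr{\gamma_j\sigma^e\beta_i},
\end{equation}
where $\gamma_j$ depends only on $j$ and $v(\gamma_j)=-L$. By Lemma~\ref{switch}, the argument of $\tilde g_i$ in \eqref{Vz} may be replaced by
\[\theta_{i,s}+\sum_{j=1}^m\ep_j\fr{\eta_j\varphi_{i,\nu}\Pi_j(s)}.\]
It remains to choose $\ep$.

\smallskip
\emph{Step 3: setting the switches.}
Let $j$ be assigned to $(a,u)$. We determine which terms of \eqref{Vz} depend on $\ep_j$. Terms in which some $s_l$ is zero do not. For the others put $u_l=r-v(s_l)$, so that $u_l\geq0$ for $l\geq1$, and put
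\[u'=\max(u_0,0)+u_1+\dots+u_m.\]
Then $p^{u'}$ divides $C(s)$, so we may suppose that $u'<r$. If $i$ belongs to $a'$, then
\begin{align}
v\big(\eta_j\varphi_{i,\nu}\Pi_j(s)\big)&=-L+(\nu-1)(a-a')+\nu_j(u-u_0)-\ell_ju_j-\sum_{l=1}^mu_l\label{val1}\\
&\geq-L+\nu_j\big((a+u)-(a'+u')\big)+(m+\ell_j-1)(a-a').\label{val2}
\end{align}
Suppose that $(a',u')$ precedes $(a,u)$. If $a'+u'<a+u$, then \eqref{val2} is nonnegative because $\nu$ is large. If $a'+u'=a+u$ and $a'<a$, then it is nonnegative because $m\geq L$. In both cases the term does not depend on $\ep_j$. It follows that $\ep_j$ has no effect on the residues which are corrected at earlier stages.

Suppose next that $(a',u')=(a,u)$. If $u_0<u$, then \eqref{val1} is again nonnegative. Otherwise $s$ has the form \eqref{top}. By \eqref{topshift}, as a function of the switches assigned to $(a,u)$, the vector of the $V_z$ with $z$ belonging to $a$ therefore has the form
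\[\text{constant}+p^u\sum_{\sigma\in\mathcal S_u}c_\sigma\,\Gamma\big(\theta_\sigma+(\fr{\gamma\sigma^e\beta_i})_i\big)\pmod{p^{u+1}},\qquad\gamma=\sum_j\ep_j\gamma_j.\]
Here the $c_\sigma$ are units, and the constant and the points $\theta_\sigma$ depend only on the other switches. Each $\gamma_j$ generates $p^{-L}\Z_p/\Z_p$, so adding $\{0,\gamma_j\}$ enlarges any nonempty proper subset of this group. As there are at least $p^L$ indices $j$, the sum $\gamma$ takes every value in the group. By Lemma~\ref{onto}, these switches can change the vector by any multiple of $p^u$ modulo $p^{u+1}$.

Start with $\ep=0$ and treat the stages in order, noting that $(a,u-1)$ precedes $(a,u)$. After stage $(a,u)$, the $V_z$ with $z$ belonging to $a$ have their prescribed values modulo $p^{u+1}$, and later stages preserve this. We obtain \eqref{goal}. Since $B$ may be arbitrarily large, so may $n_1$.
\end{proof}

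To check admissibility we will use an elementary observation. Let $P=Tp^k$ with $p\nmid T$, and let $x\in\Z_p$. The integers in $[0,P)$ which are congruent to $x$ modulo $p^k$ are
\begin{equation}\label{mj}
m_j=P\Big\{\fr{x/P}+\frac jT\Big\}\qquad(j\bmod T),
\end{equation}
and they satisfy $m_j\equiv jp^k\pmod T$.

\begin{proof}[Proof of Theorems~\ref{main} and \ref{general}]
It is enough to prove Theorem~\ref{general}. Let $Tp^{k_0}$ be a period of $\chi$, where $p\nmid T$. By orthogonality,
\begin{equation}\label{AL}
A_t(y)=-\tfrac12L\big(-1,\chi\cdot\mathbf 1_{Q\equiv y\ (t)}\big),
\end{equation}
and the function $\chi\cdot\mathbf 1_{Q\equiv y\ (t)}$ has mean value zero. If $x\in\Z_p$ is nonzero and $t$ is large in terms of $v(x)$, then
\begin{equation}\label{roots}
Q(m)\equiv Q(x)\pmod t\iff m\equiv\pm x\pmod{tp^{v(b)-v(2x)}}.
\end{equation}
Since $\chi$ is even, it has the same mean value on these two classes. Taking $x$ in the support of $\chi$, we conclude that $\chi$ has mean value zero on every class modulo $p^{k_0}$.

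Let $x\in\Z_p$ be arbitrary, let $k\geq k_0$, and use the notation \eqref{mj}. We have shown that $\sum_j\chi(m_j)=0$. Therefore
\[g(\theta):=\sum_{j\bmod T}\chi(m_j)\Big\{\theta+\frac jT\Big\}\]
is a step function of level $T$. Its jumps are the numbers $-\chi(m_j)$, and its values lie in $\frac1T\sum_j\chi(m_j)\Z$. It depends only on $x\bmod p^{k_0}$ and $p^k\bmod T$. From \eqref{Lvalue} we find that
\begin{equation}\label{local}
L\big(-1,\chi\cdot\mathbf 1_{m\equiv x\ (p^k)}\big)=-x\,g(\fr{x/P})-\sum_j\chi(m_j)\Big(\frac{(m_j-x)^2}{2P}-\frac{m_j-x}2\Big).
\end{equation}
The last sum is divisible by $p^{k-1}$. The left side is unchanged when $x$ is replaced by $-x$.

Now split \eqref{AL} into classes modulo $p^k$ with $k$ very large, and pair $x$ with $-x$. A class with $x\equiv-x$ has $v(x)\geq k-1$, and contributes $0$ modulo $M$. Each pair contributes $x\,g(\fr{x/P})$ modulo $M$. Hence
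\begin{equation}\label{ideal}
A_t(y)\in M\Z_p+\sum_{Q(m)\equiv y\ (t)}m\chi(m)\Z_p.
\end{equation}
For large $t$ the polynomial $1-q^t$ lies in the ideal $(M,(1-q)^H)$. So \eqref{dissect} and \eqref{ideal} prove part (2).

For part (1) we show that $f$ is admissible with $\Lambda=\Z_p$, $c=0$ and $\Phi(X)=(1-bX)^{1/2}$. Suppose first that $a-b(1+z)$ is not the square of a nonzero element of $\Z_p$. If $t$ is large and $y$ is $p$-adically close to $-1-z$, then every $m$ in \eqref{ideal}, if there are any, is divisible by $M$. So we take $I_z=\emptyset$ and $\pi_z=0$.

Otherwise put $D_z=a-b(1+z)=x_z^2$. For $p$-adically small $s$, the number $x=x_z\Phi(s/D_z)$ is close to $x_z$ and satisfies $Q(x)=-1-z-s$. By \eqref{AL}, \eqref{roots} and \eqref{local}, for large $t$ we have
\[A_t(-1-z-s)\equiv x_z\,g\big(\fr{t^{-1}\alpha_z\Phi(s/D_z)}\big)\pmod M,\qquad\alpha_z:=\frac{x_z\,p^{v(2x_z)-v(b)}}T.\]
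The derivative of $\alpha_z\Phi(X/D_z)$ at $0$ is the unit $-b\alpha_z/(2D_z)$. Let $d_z$ be the greatest common divisor of the values of $\chi$ on the class of $x_z$ modulo $p^{k_0}$, and put $\pi_z=x_zd_z$. If $d_z=0$ we take $I_z=\emptyset$. Otherwise we take $I_z=\{z\}$ and $g_z=g/d_z$. Then (A) and (B) hold.

For (C), order the indices by the real absolute value of $D_z$. If $z'$ precedes $z$ and $\alpha_{z'}/\alpha_z$ is rational, then $D_{z'}/D_z$ is a rational square different from $1$, and so lies in $(0,1)$. The nonzero rational number $Tp^j\alpha_{z'}D_{z'}^{e'}/(\alpha_zD_z^{e'})$ thus tends to $0$ as $e'\to\infty$, and its denominator tends to infinity. This gives \eqref{sep} for large $e'$.

Finally, suppose that $m\chi(m)\neq0$. Choose $z\geq0$ with $-1-z$ sufficiently close to $Q(m)$ in $\Z_p$. Then $q^{Q(m)}\equiv q^{-1-z}$ modulo $(M,(1-q)^H)$. Moreover $a-b(1+z)$ has a square root close to $m$, so that $m\chi(m)\in\pi_z\Z_p$. Part (1) now follows from Proposition~\ref{key}.
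\end{proof}

\section{Application to the residues of Fishburn numbers}

The first two assertions of Corollary~\ref{newman} follow from Theorem~\ref{main} by taking $G$ to be constant. If $p=2$ or $3$, then $1+24y$ is the square of a unit for every $y\in\Z_p$. The pentagonal numbers are therefore dense in $\Z_p$, and the factors $m$ in a pentagonal polynomial are units. So every polynomial is congruent to a pentagonal one modulo $(M,(1-q)^H)$, and the third assertion follows.

We can also describe the values on any arithmetic progression. For a prime $p$, let $j_p$ be the least $j\geq1$ such that $1-24j$ is the square of a unit of $\Z_p$. We have $j_p\leq p$; for example, $j_2=j_3=1$ and $j_5=3$.

\begin{corollary}\label{progression}
Let $\mathcal P$ be an infinite arithmetic progression of nonnegative integers. The residues of $\xi(n)$ modulo $p^r$ with $n\in\mathcal P$ are exactly the elements of the ideal of $\Z/p^r\Z$ generated by the numbers
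\begin{equation}\label{product}
(n+1)(n+2)\cdots(n+j_p-1),\qquad n\in\mathcal P.
\end{equation}
Each of them is taken infinitely often.
\end{corollary}

\begin{proof}
For $p\geq5$, Straub \cite[Theorem 1.2]{Straub} proved that $\xi(p^ln-j)\equiv0\pmod{p^l}$ for all $l,n\geq1$ and $1\leq j<j_p$. At most one factor of \eqref{product} is divisible by $p$, so \eqref{product} divides $\xi(n)$ in $\Z_p$. For $p=2$ and $3$ the product is empty.

Conversely, choose $n_0\in\mathcal P$ for which \eqref{product} has the least valuation. Choose $m$ prime to $6p$ with $(m^2-1)/24$ sufficiently close to $-j_p$ in $\Z_p$. For $G=cmq^{(m^2-1)/24}$ we have
\[\xi_G(n_0)\equiv cm\binom{n_0+j_p-1}{j_p-1}\pmod{p^r},\]
and this runs through the ideal as $c$ varies. Now apply Theorem~\ref{main}, with $H=n_0+1$ and with $N$ the common difference of $\mathcal P$.
\end{proof}

In particular, every congruence of the form $\xi(Nn+B)\equiv0$, to any modulus, follows from the known congruences and the Chinese remainder theorem. This is Straub's conjecture.

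Garvan's conjecture concerns the coefficients $\xi_\rho(n)$ of $F((1-q)^\rho)$ modulo a prime $p\geq5$ which does not divide $\rho$. As $m$ runs through the integers prime to $6p$, the exponent $\rho(m^2-1)/24$ takes $(p-1)/2$ values $y\in\{0,\dots,p-1\}$ modulo $p$. The corresponding polynomials $(1-q)^y$ are linearly independent over $\F_p$, and $(1-q)^{y+pl}\equiv(1-q)^y(1-q^p)^l\pmod p$. By Theorem~\ref{general}, the polynomials
\[\sum_{j=0}^{p-1}\xi_\rho(pn+j)q^j\bmod p\qquad(n\geq0)\]
are therefore exactly the elements of the span of the $(1-q)^y$, and each occurs infinitely often. So the numbers $\xi_\rho(pn+j)$ satisfy exactly $(p+1)/2$ independent linear relations modulo $p$, as conjectured in \cite{Garvan}, and they satisfy no further relation of any kind.

\section{Application to $p$-adic $L$-functions}

We keep the notation of Theorem~\ref{iwasawa}. Let $\omega$ be the Teichm\"uller character, and regard $\psi=\chi\omega^{-1}$ as an odd character modulo $dp$. Put $f(q)=f_\chi(q-1)$, so that the $n$th coefficient of $f_\chi$ is $(-1)^n\xi_f(n)$. Let $t=p^k$ and $P=dpt$. Iwasawa's construction of $f_\chi$ from Stickelberger elements \cite[\S7.2 and Theorem 7.10]{Washington} states that
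\[A_t(y)=-\sum_{\eta^{p-1}=1}\ \sum_{\substack{0\leq m<P\\ m\equiv\eta\kappa^{-y}\ (pt)}}\psi(m)\frac mP.\]

Let $\eta$ run from now on through representatives of the $(p-1)$st roots of unity in $\Z_p$ modulo $\pm1$. For $x=\eta\kappa^{-y}$, let $m_j$ be as in \eqref{mj}, with $T=d$ and with $pt$ in place of $p^k$. Pairing $m$ with $P-m$ gives
\[A_t(y)=\sum_{\eta}\sum_{j\bmod d}\psi(m_j)\Big(1-\frac{2m_j}P\Big)=\sum_\eta\sum_{j\bmod d}\psi(m_j)\Big(1-\frac{2(m_j-x)}P\Big).\]
The second equality uses $\sum_{\eta,j}\psi(m_j)\eta=0$. If $d>1$ this holds because each sum over $j$ vanishes. If $d=1$ it holds because $\chi$ is even and nontrivial.

Put $\theta=\fr{x/(MP)}$. Then $m_j/P=\{M\theta+j/d\}$ and $x/P\equiv M\{\theta\}\pmod{M\Z_p}$. It follows that
\[A_t(-1-z-s)\equiv\sum_\eta g_\eta\Big(\Big\langle\frac{\eta\kappa^{1+z+s}}{dpMt}\Big\rangle\Big)\pmod M,\]
where
\[g_\eta(\theta)=\sum_{j\bmod d}\psi(m_j)\Big(1-2\Big\{M\theta+\frac jd\Big\}+2M\{\theta\}\Big).\]
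This is a step function of level $dM$ with values in $\mathcal O$, and it depends only on $\eta$ and $t\bmod d$. Thus (A) holds with
\[\Lambda=\mathcal O,\quad T=d,\quad c=r,\quad\Phi(X)=\exp(X\log\kappa),\quad\pi_z=D_z=1,\quad\alpha_{(z,\eta)}=\frac{\eta\kappa^{1+z}}{dpM}.\]

Modulo $p$, the jumps of the $g_\eta$ are the numbers $2\psi(m_j)$. These span $\mathcal O/p\mathcal O$, since the values of $\psi$ generate $\mathcal O$ as a $\Z_p$-module. This is (B). For (C), order the indices by increasing $z$. The ratio $\alpha_{(z',\eta')}/\alpha_{(z,\eta)}$ is rational only when $\eta'=\eta$, and then it equals $\kappa^{z'-z}$. Since $\kappa$ is prime to $dp$, each sum in \eqref{sep} is at most $\sum_{l\geq1}\kappa^{-l}<1$.

So $f$ is admissible modulo $M$, with $\pi_z=1$ for all $z$. The powers $q^{-1-z}$ with $z\geq0$ span $\mathcal O[[1-q]]$ modulo $(1-q)^H$. Every block of length $H$ is therefore the initial block of $\xi_G$ for some $G$ as in Proposition~\ref{key}. Applying the proposition with $N=2$ proves Theorem~\ref{iwasawa}.\qed

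\begin{thebibliography}{99}

\bibitem{AB}
S.~Ahlgren and M.~Boylan, \emph{Coefficients of half-integral weight modular forms modulo $\ell^j$}, Math. Ann. \textbf{331} (2005), 219--239.

\bibitem{AK}
S.~Ahlgren and B.~Kim, \emph{Dissections of a ``strange'' function}, Int. J. Number Theory \textbf{11} (2015), 1557--1562.

\bibitem{AKL}
S.~Ahlgren, B.~Kim and J.~Lovejoy, \emph{Dissections of strange $q$-series}, Ann. Comb. \textbf{23} (2019), 427--442.

\bibitem{AlSh}
J.-P.~Allouche and J.~Shallit, \emph{Automatic sequences}, Cambridge University Press, 2003.

\bibitem{AS}
G.~E. Andrews and J.~A. Sellers, \emph{Congruences for the Fishburn numbers}, J. Number Theory \textbf{161} (2016), 298--310.

\bibitem{Angles}
B.~Angl\`es, \emph{On the $p$-adic Leopoldt transform of a power series}, Acta Arith. \textbf{134} (2008), 349--367.

\bibitem{CFL}
A.~K. Chandra, M.~L. Furst and R.~J. Lipton, \emph{Multi-party protocols}, Proc. 15th ACM Symposium on Theory of Computing (1983), 94--99.

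\bibitem{CG}
D.~Chicharro Gordo, \emph{Strange identities for torus knots}, arXiv:2612.41011.

\bibitem{FW}
B.~Ferrero and L.~C. Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. (2) \textbf{109} (1979), 377--395.

\bibitem{FuWe}
H.~Furstenberg and B.~Weiss, \emph{Topological dynamics and combinatorial number theory}, J. Analyse Math. \textbf{34} (1978), 61--85.

\bibitem{Garvan}
F.~G. Garvan, \emph{Congruences and relations for $r$-Fishburn numbers}, J. Combin. Theory Ser. A \textbf{134} (2015), 147--165.

\bibitem{GKR}
P.~Guerzhoy, Z.~A. Kent and L.~Rolen, \emph{Congruences for Taylor expansions of quantum modular forms}, Res. Math. Sci. \textbf{1} (2014), Art. 17.

\bibitem{Newman}
M.~Newman, \emph{Periodicity modulo $m$ and divisibility properties of the partition function}, Trans. Amer. Math. Soc. \textbf{97} (1960), 225--236.

\bibitem{Newman6}
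\emph{Newman's conjecture for the partition function modulo positive integers relatively prime to 6}, preprint, arXiv:2612.33236.

\bibitem{Sinnott}
W.~Sinnott, \emph{On the power series attached to $p$-adic $L$-functions}, J. Reine Angew. Math. \textbf{382} (1987), 22--34.

\bibitem{Straub}
A.~Straub, \emph{Congruences for Fishburn numbers modulo prime powers}, Int. J. Number Theory \textbf{11} (2015), 1679--1690.

\bibitem{Sun}
H.-S. Sun, \emph{Borel's conjecture and the transcendence of the Iwasawa power series}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1955--1963.

\bibitem{Washington}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics, vol.~83, Springer, 1997.

\bibitem{Zagier}
D.~Zagier, \emph{Vassiliev invariants and a strange identity related to the Dedekind eta-function}, Topology \textbf{40} (2001), 945--960.

\end{thebibliography}

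\end{document}
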